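# A short proof of the decidability border for HyperQPTL realizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkbeiner, Hahn, Hofmann and Tentrup determined when realizability is decidable for HyperQPTL sentences with one universal trace quantifier. We give a short proof that needs only word automata and the elementary form of the tiling problem. The main observation is that the prefix $\forall q\,\exists\pi$ expresses an infinite conjunctive normal form: $q$ chooses a clause and $\pi$ exhibits a true literal. The proof classifies all quantifier prefixes. It also shows that the fragment without universal trace quantifiers, which had been claimed decidable, is undecidable.

## 1. The theorem

### Definitions

Let $I$ and $O$ be disjoint finite sets of input and output propositions, and put $A=2^I$ and $B=2^O$. A *strategy* is a function $f:A^*\to B$. On input $a=a_0a_1\cdots\in A^\omega$ it produces the output
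$$f[a]=f(\varepsilon)\,f(a_0)\,f(a_0a_1)\cdots .$$
Its *traces* are the pairs $(a,f[a])$. Thus **there is exactly one trace for each input word**. We identify a tuple of infinite words with a word over the product alphabet.

A HyperQPTL sentence is a quantifier prefix followed by a temporal formula.

- A trace variable $\pi$ ranges over the traces of $f$. For $r\in I\cup O$, the atom $r_\pi$ says that $r$ holds now on $\pi$.
- A propositional variable $q$ ranges over $\{0,1\}^\omega$. The atom $q$ says that its current bit is 1. We rename such variables so that they are distinct and lie outside $I\cup O$.

The temporal formula is built from atoms with Boolean connectives, $\mathsf X$ (next), $\mathsf F$ (now or later) and $\mathsf G=\neg\mathsf F\neg$. Allowing "until" changes nothing below. A sentence is *realizable* if some strategy satisfies it.

A *prefix* is a word over $\{\exists_q,\forall_q,\exists_\pi,\forall_\pi\}$ that records the kinds of the quantifiers. We write $\exists_{q/\pi}$ for either existential quantifier and $Q_q$ for either propositional quantifier. Let
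$$\mathcal D\;=\;\exists_{q/\pi}^*\,\forall_q^*\,\forall_\pi\,Q_q^*\;\;\cup\;\;\exists_{q/\pi}^*\,Q_q^* .$$

> **Theorem.**
> 1. Realizability is decidable for the class of sentences whose prefix lies in $\mathcal D$.
> 2. For every prefix outside $\mathcal D$, realizability of sentences with that prefix is undecidable, even with a single input proposition.

### Previous results

The main result of Finkbeiner, Hahn, Hofmann and Tentrup [1, Theorems 3 and 4] concerns sentences with one universal trace quantifier. It states that $\exists_{q/\pi}^*\forall_q^*\forall_\pi Q_q^*$ is decidable and that realizability is undecidable outside this fragment, in particular for $\forall_q^*\exists_q^*\forall_\pi$. I know of no simpler published proof than theirs, which runs as follows.

- For decidability, they turn propositional quantifiers into trace quantifiers and build a distributed architecture, following [2]. They then invoke Finkbeiner and Schewe's theorem on architectures without information forks [3], which rests on alternating tree automata.
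- For undecidability, they reduce from Post's correspondence problem. Two vectors of quantified propositions simulate whole traces, and a formula that removes and shifts stones is imported from [4]. The cases $\forall_\pi\exists_\pi$ and $\forall_\pi^*$ are imported from [2]. The latter rests on the undecidability of distributed synthesis.

### What is new

**Undecidability.** One reduction, with three kinds of clause and written out in full, handles every undecidable prefix. It does not copy outputs into quantified propositions, shift stones or use distributed synthesis. It also sharpens $\forall_q^*\exists_q^*\forall_\pi$ to $\forall_q\exists_q\forall_\pi$.

**Decidability.** We reduce directly to emptiness of one word automaton, with no architectures or tree automata. The device used, writing a positional strategy as an infinite word, is known from Rabinovich's work on Church's problem with parameters [5]. The contribution here is to see that it replaces the whole route through distributed synthesis. We prove what we need of it, including positionality.

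**A complete classification and a correction.** The Theorem covers every prefix. In particular $\forall_q\exists_\pi$ is undecidable, which refutes [1, Theorem 2]. To my knowledge this has not been noted before.

Sections 2–4 prove the Theorem. Section 5 locates the error in [1] and derives the one remaining decidability result of that paper, on its "linear" fragment.

### The two facts we cite

**Fact A** (Büchi, McNaughton; see [6]). The $\omega$-regular languages are effectively closed under Boolean operations and projection, and their emptiness is decidable. They effectively include the languages defined by temporal formulas, and hence by temporal formulas with propositional quantifiers. For each one we can compute a deterministic parity automaton $(S,s_0,\delta,c)$, where $c:S\to\mathbb N$ assigns priorities. A run is *accepting* if the least priority seen infinitely often is even.

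**Fact B** (Wang; see [7]). Let $\mathrm e=(1,0)$ and $\mathrm n=(0,1)$. The following problem is undecidable. Given a finite set $T$ of tiles, a tile $t^0\in T$ and relations $R_{\mathrm e},R_{\mathrm n}\subseteq T^2$, is there a map $\tau:\mathbb N^2\to T$ with
$$\tau(0,0)=t^0,\qquad (\tau(z),\tau(z+d))\in R_d\quad\text{for all }z\in\mathbb N^2,\ d\in\{\mathrm e,\mathrm n\}\,?$$

This is the easy, origin-constrained tiling problem, in which the rows spell successive configurations of a Turing machine.

## 2. Undecidability

**Proposition 1.** With one input proposition, realizability is undecidable for each of the prefixes
$$\forall_q\exists_\pi,\qquad \forall_q\exists_q\forall_\pi,\qquad \forall_\pi\exists_\pi,\qquad \forall_\pi\forall_\pi .$$

*Proof.* Given a tiling instance, take $I=\{i\}$ and $O=T$. Give the cell $z=(m,n)$ the *address*
$$w(z)=0^m1^{n+1}0^\omega .$$
For a strategy $f$, let $T_f(z)$ be the set of tiles that $f$ outputs at some time on input $w(z)$. A tiling exists if and only if some strategy satisfies these three conditions:

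- **(a)** $t^0\in T_f(0,0)$.
- **(b)** $T_f(z)\ne\emptyset$ for all $z$.
- **(c)** $s\notin T_f(z)$ or $t\notin T_f(z+d)$, for all $z$, all $d$ and all $(s,t)\in T^2\setminus R_d$.

Indeed, given such an $f$, choose any $\tau(z)\in T_f(z)$, taking $t^0$ at the origin. Conversely, given a tiling $\tau$, put $f(0^m1^{n+1}0)=\{\tau(m,n)\}$ and $f(u)=\emptyset$ for all other words $u$. Then $T_f(z)=\{\tau(z)\}$, so (a)–(c) hold.

It remains to express (a)–(c) with each of the four prefixes.

**The clauses.** Define
$$\begin{aligned}
\mathit{cell}&=\mathsf F(q\wedge\mathsf F\neg q)\wedge\neg\mathsf F\big(q\wedge\mathsf F(\neg q\wedge\mathsf Fq)\big),\\
\mathit{origin}&=i_\pi\wedge\mathsf X\mathsf G\neg i_\pi,\\
\mathit{here}&=\mathsf G(i_\pi\leftrightarrow q),\\
\mathit{step}_{\mathrm e}&=\neg i_\pi\wedge\mathsf G(\mathsf Xi_\pi\leftrightarrow q),\\
\mathit{step}_{\mathrm n}&=(i_\pi\leftrightarrow q)\wedge\mathsf G\big(\mathsf Xi_\pi\leftrightarrow(q\vee\mathsf Xq)\big).
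\end{aligned}$$
The formula $\mathit{cell}$ says that $q$ is an address, and $\mathit{origin}$ says that the input of $\pi$ is $w(0,0)$. When $q=w(z)$, the formula $\mathit{here}$ says that the input of $\pi$ is $w(z)$, and $\mathit{step}_d$ says that it is $w(z+d)$. This is because a step east prepends a 0, and a step north lengthens the block of 1s.

Each input has exactly one trace. So (a)–(c) hold if and only if $f$ satisfies $\forall q\,\exists\pi.\ \psi$ for every $\psi$ in this finite list:
$$\begin{aligned}
&\mathit{origin}\wedge\mathsf Ft^0_\pi,\\
&\mathit{cell}\to\Big(\mathit{here}\wedge\bigvee_{t\in T}\mathsf Ft_\pi\Big),\\
&\mathit{cell}\to\big((\mathit{here}\wedge\neg\mathsf Fs_\pi)\vee(\mathit{step}_d\wedge\neg\mathsf Ft_\pi)\big)
\qquad\text{for each } d\text{ and }(s,t)\notin R_d .
\end{aligned}$$

**One sentence.** Number the list $\psi_0,\dots,\psi_K$, and let the first bits of $q$ select an entry:
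$$\Psi=\bigwedge_{k=0}^K\Big(\big(\mathsf X^k\neg q\wedge\textstyle\bigwedge_{j<k}\mathsf X^jq\big)\to\psi_k[q:=\mathsf X^{k+1}q]\Big).$$
If $q=1^k0v$ with $k\le K$, then only the $k$-th premise holds, and $\Psi$ says that $\psi_k$ holds with $v$ in place of $q$. For all other $q$, the formula $\Psi$ is true. Hence $\forall q\,\exists\pi.\ \Psi$ expresses (a)–(c).

**The other prefixes.** Choosing a trace is the same as choosing its input. So on every strategy, $\forall q\,\exists\pi.\ \Psi$ is equivalent to each of
$$\forall q\,\exists p\,\forall\pi.\ \big(\mathsf G(i_\pi\leftrightarrow p)\to\Psi\big)
\qquad\text{and}\qquad
\forall\rho\,\exists\pi.\ \Psi[q:=i_\rho].$$
Finally, two universal traces state (a)–(c) directly. With $i_\rho$ substituted for $q$ throughout, take
$$\forall\rho\,\forall\pi.\ (\mathit{origin}\to\mathsf Ft^0_\pi)\wedge\Big(\mathit{cell}\to\bigvee_{t\in T}\mathsf Ft_\rho\Big)\wedge\bigwedge_{d,\ (s,t)\notin R_d}\neg\big(\mathit{cell}\wedge\mathit{step}_d\wedge\mathsf Fs_\rho\wedge\mathsf Ft_\pi\big).\qquad\square$$

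## 3. Decidability

We use the classical fact that a player who wins a parity game can win it positionally. For completeness we include the usual proof by ranks [8, 9].

**Lemma 2.** Let $V$ be any set, with $v_0\in V$, a map $\Delta:V\times A\times B\to V$, and priorities $c:V\to\mathbb N$ taking finitely many values. Suppose that for some $f:A^*\to B$ and every $a\in A^\omega$, the run
$$v_{n+1}=\Delta\big(v_n,a_n,f(a_0\cdots a_{n-1})\big)$$
is accepting. Then there is $h:V\to B$ such that for every $a\in A^\omega$, the run $v_{n+1}=\Delta(v_n,a_n,h(v_n))$ is accepting.

*Proof.* Label each node $u$ of the tree $A^*$ with the position that $f$ reaches after input $u$, and with the priority of that position. For odd $k$, write $u\succ_k u'$ if $u'$ properly extends $u$ and the least priority on the path from $u$ (included) to $u'$ (excluded) is $k$. An infinite $\succ_k$-chain would give a rejecting run of $f$. So we can define ordinal ranks
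$$r_k(u)=\sup\{r_k(u')+1: u\succ_k u'\}.$$
Let $u$ have priority $p$, and let $u'$ be a child of $u$. If $k<p$, then $u'\succ_k u''$ implies $u\succ_k u''$. If $k=p$, then $u\succ_k u'$. Therefore
$$r_k(u')\le r_k(u)\ \text{ for all odd }k\le p,\quad\text{strictly if }k=p. \tag{1}$$

Let $r=(r_1,r_3,\dots)$, continued up to the largest odd priority, and order these tuples lexicographically. For each position $v$ that labels some node, choose such a node $u_v$ with least $r$, and put $h(v)=f(u_v)$. Define $h$ arbitrarily elsewhere.

Consider a run $v_0v_1\cdots$ of $h$ on input $a$. The root is labelled $v_0$, and inductively the child $u_{v_n}a_n$ of $u_{v_n}$ is labelled $v_{n+1}$. Hence
$$r(u_{v_{n+1}})\le r(u_{v_n}a_n). \tag{2}$$
Suppose the least priority seen infinitely often were an odd number $k$. By (1) and (2), the tuples $(r_1,r_3,\dots,r_k)(u_{v_n})$ would be eventually non-increasing and would decrease infinitely often. This is impossible in a well-order. $\square$

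**Proof of part 1 of the Theorem.** Insert an unused $\forall\pi$ after the leading existential quantifiers if the sentence has none. Since adjacent universal quantifiers commute, we may write the sentence as
$$\varphi=\exists\vec x\ \forall\pi.\ \theta,$$
where $\vec x$ lists trace and propositional variables, and $\theta$ has only propositional quantifiers.

Encode candidate values for $\vec x$ as one word $x$ over a finite product alphabet $X$. Here the $j$-th trace variable receives an arbitrary pair $(a^j,b^j)\in A^\omega\times B^\omega$. Define
$$L=\Big\{(x,a,b):\ \theta\text{ holds for }\vec x=x,\ \pi=(a,b),\ \text{ and }\ \bigwedge_j\,(a=a^j\to b=b^j)\Big\}.$$
As in [2], the last condition holds on all traces $(a,b)$ of $f$ exactly when each $(a^j,b^j)$ is a trace of $f$. Thus
$$f\models\varphi\iff\exists x\ \forall a:\ (x,a,f[a])\in L. \tag{3}$$

By Fact A, compute a deterministic parity automaton $(S,s_0,\delta,c)$ for $L$. Let $H$ be the finite set of functions $S\to B$, and define
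$$L'=\big\{(x,h)\in(X\times H)^\omega:\ \text{for all }a\in A^\omega,\text{ the run } s_{n+1}=\delta\big(s_n,x_n,a_n,h_n(s_n)\big)\text{ is accepting}\big\}. \tag{4}$$
The recurrence in (4) is itself a parity automaton reading $(x,h,a)$. So $L'$ is effectively $\omega$-regular, and its emptiness is decidable. We claim that **$\varphi$ is realizable if and only if $L'\neq\emptyset$.**

If $(x,h)\in L'$, let $f$ output $h_n(s_n)$ at time $n$. This is a strategy, because $x$ and $h$ are fixed and so $s_n$ depends only on $a_0\cdots a_{n-1}$. It satisfies $\varphi$ by (3).

Conversely, let $f$ and $x$ satisfy (3). Apply Lemma 2 with $V=\mathbb N\times S$, initial position $(0,s_0)$, priorities taken from $S$, and
$$\Delta\big((n,s),\alpha,\beta\big)=\big(n+1,\ \delta(s,x_n,\alpha,\beta)\big).$$
The resulting map $h:\mathbb N\times S\to B$ is a word $h\in H^\omega$ with $(x,h)\in L'$. $\square$

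## 4. The two cases cover all prefixes

**Proof of part 2 of the Theorem.** Adding unused quantifiers does not change the meaning of a sentence. So every prefix that contains one of the four prefixes of Proposition 1 as a subsequence is undecidable. We show that a prefix containing none of them lies in $\mathcal D$.

Delete its longest initial block of existential quantifiers. The remainder is empty or begins with a universal quantifier. It contains no $\exists_\pi$, since $\forall_q\exists_\pi$ and $\forall_\pi\exists_\pi$ are excluded. It contains at most one $\forall_\pi$, since $\forall_\pi\forall_\pi$ is excluded.

If it contains no $\forall_\pi$, it lies in $Q_q^*$. Otherwise no $\exists_q$ in it precedes the $\forall_\pi$, since $\forall_q\exists_q\forall_\pi$ is excluded. It then lies in $\forall_q^*\forall_\pi Q_q^*$. $\square$

This completes the proof of the Theorem.

## 5. The other two fragments of [1]

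### No universal trace quantifier

Theorem 2 of [1] asserts that realizability of $(\exists_\pi^*Q_q^*)^*$ is decidable. This fragment contains $\forall_q\exists_\pi$, so the assertion is false by Proposition 1.

The argument in [1] replaces each existential trace by quantified propositions and requires the chosen traces to be consistent with a common strategy. However, this compares only witnesses chosen for the *same* values of the universal propositions. For example, with an output $o$, the sentence
$$\forall q\,\exists\pi.\ (o_\pi\leftrightarrow q)$$
is unrealizable, because all traces share the first output $f(\varepsilon)$. Yet its translation is valid. By the Theorem, the decidable prefixes without $\forall_\pi$ are exactly those in $\exists_{q/\pi}^*Q_q^*$.

### The linear fragment

Here sentences are also read over arbitrary sets of traces. Let $D_{J\mapsto C}$ say that any two traces that agree on $J$ before a given time agree on $C$ at that time. For a $\forall_\pi^*Q_q^*$ sentence $\varphi$, let $\mathit{collapse}(\varphi)$ be the sentence obtained by identifying all its trace variables. In [1], $\varphi$ is called *linear* if, for $O=\{o_1,\dots,o_m\}$ and some $J_1\subseteq\dots\subseteq J_m\subseteq I$,
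$$\varphi\wedge D_{I\mapsto O}\ \equiv\ \mathit{collapse}(\varphi)\wedge\bigwedge_j D_{J_j\mapsto\{o_j\}}. \tag{5}$$

Decidability of this fragment is deduced in [1, Corollary 4] from [3]. It also follows by iterating (4). The letters of $H$ then play the role of the "prescriptions" of decentralized control [10].

**Proposition 3.** Realizability of linear sentences is decidable.

*Proof.* Consider first the following problem. We are given an $\omega$-regular language $L$ over $\prod_{j\le k}(A_j\times B_j)$. We ask for strategies $f_j:(A_1\times\dots\times A_j)^*\to B_j$ whose joint trace lies in $L$ for every input. We decide this by induction on $k$.

For $k=1$, use Section 3 with a one-letter alphabet $X$. For $k>1$, form $L'$ as in (4), with
$$X=\prod_{j<k}(A_j\times B_j),\qquad A=A_k,\qquad B=B_k.$$
Regard $L'$ as an instance with $k-1$ strategies, the last of which has output alphabet $B_{k-1}\times H$.

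A solution for $L'$ gives one for $L$: the strategy $f_k$ sees all past inputs, so it can track $s_n$ and output $h_n(s_n)$.

Conversely, take a solution for $L$ and put $E=\prod_{j<k}A_j$. Consider the positions $E^*\times S$, with initial position $(\varepsilon,s_0)$ and priorities taken from $S$. Input $(e,\alpha)\in E\times A_k$ and output $\beta\in B_k$ lead from $(u,s)$ to $(ue,\delta(s,\xi,\alpha,\beta))$. Here $\xi\in X$ consists of $e$ and the outputs of $f_1,\dots,f_{k-1}$ after $u$. All runs of $f_k$ are accepting, so Lemma 2 gives a map $E^*\times S\to B_k$, that is, a strategy $h:E^*\to H$. Replacing $f_{k-1}$ by $(f_{k-1},h)$ and dropping $f_k$ solves $L'$. This completes the induction.

By (5), realizability of a linear $\varphi$ is an instance of this problem. Take $J_0=\emptyset$, $J_{m+1}=I$ and $A_j=2^{J_j\setminus J_{j-1}}$. Take $B_j=2^{\{o_j\}}$ for $j\le m$, and a one-letter $B_{m+1}$. Let $L$ be the set of traces allowed by $\mathit{collapse}(\varphi)$.

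If the order of the outputs and the sets $J_j$ are not supplied, try all choices and test (5). For a suitable $\ell$, each side of (5) says that all $\ell$-tuples of traces lie in an $\omega$-regular relation. If the two sides differ on some trace set, they therefore differ on one with at most $\ell$ elements. Fact A decides whether such a set exists. $\square$

## References

1. B. Finkbeiner, C. Hahn, J. Hofmann, L. Tentrup. Realizing ω-regular hyperproperties. CAV 2020. arXiv:2101.07161.
2. B. Finkbeiner, C. Hahn, P. Lukert, M. Stenger, L. Tentrup. Synthesizing reactive systems from hyperproperties. CAV 2018. arXiv:1905.13511.
3. B. Finkbeiner, S. Schewe. Uniform distributed synthesis. LICS 2005.
4. B. Finkbeiner, C. Hahn. Deciding hyperproperties. CONCUR 2016. arXiv:1606.07047.
5. A. Rabinovich. The Church synthesis problem with parameters. *Logical Methods in Computer Science* 3(4:9), 2007. arXiv:0708.3477.
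6. W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, vol. 3. Springer, 1997.
7. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
8. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
9. E. Grädel, I. Walukiewicz. Positional determinacy of games with infinitely many priorities. *Logical Methods in Computer Science* 2(4), 2006.
10. A. Nayyar, A. Mahajan, D. Teneketzis. Decentralized stochastic control with partial history sharing: a common information approach. *IEEE Transactions on Automatic Control* 58(7), 2013. arXiv:1209.1695.
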